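\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Unstable Stokes waves, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Hur and Yang on the spectral instability of Stokes waves of small amplitude in water of finite depth: the Benjamin--Feir instability near the origin of the complex plane, and the instability at the resonance of order two. Both are governed by the off-diagonal entry of a $2\times2$ matrix, which we compute once, from the second order Stokes expansion. At the resonance this entry factors, and the index of Hur and Yang becomes a positive multiple of the square of an explicit cubic polynomial. Elementary inequalities show that the cubic is positive whenever the Benjamin--Feir index is not. Hence Stokes waves of sufficiently small amplitude are unstable at every finite depth. No computer algebra or interval arithmetic is used.
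\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The periodic gravity waves described by Stokes \cite{Stokes} were constructed for small amplitude by Levi-Civita \cite{LC} and, in finite depth, by Struik \cite{Struik}. Their stability depends on $\kappa$, the product of the wave number and the mean depth. Benjamin \cite{Benjamin} and Whitham \cite{Whitham} predicted that long modulations grow when $\kappa>\kappa_1\approx1.363$, and Bridges and Mielke \cite{BM} proved it. The computations of McLean \cite{McLean} and of Deconinck and Oliveras \cite{DO} showed unstable spectrum away from the origin as well, even for $\kappa<\kappa_1$. See \cite{CDT} for formal asymptotics.

Hur and Yang \cite{HY} treated both phenomena with a periodic Evans function. They introduced two functions $\ind_1$ and $\ind_2$ and proved the following for small amplitude.
\begin{enumerate}
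\item There is unstable spectrum near the origin if $\ind_1(\kappa)>0$. This holds exactly when $\kappa$ exceeds the unique zero $\kappa_1$ of $\ind_1$ \cite[Theorem~5.3, Corollary~5.4]{HY}.
\item There is unstable spectrum near the resonance of order two if $\ind_2(\kappa)>0$. Otherwise, and at each resonance of higher order, there is no growth at the order of the squared amplitude \cite[Theorem~6.5]{HY}.
\item $\ind_2(\kappa)>0$ for some $\kappa<\kappa_1$ \cite[Corollary~6.6]{HY}.
\end{enumerate}
Their proof uses a center manifold reduction, computer algebra and validated numerics. The coefficients entering $\ind_2$ fill $552$\,kB.

Later proofs start from the Bloch decomposition. Berti, Maspero and Ventura \cite{BMV} described the spectrum near the origin by expanding and block-diagonalizing a $4\times4$ matrix obtained from Kato's perturbation theory. With Corsi \cite{BCMV} they treated resonances of every order and obtained a much shorter index. Yang \cite{Yang} recently showed that this index does not vanish for $\kappa\le1.5$, settling the conjecture of \cite{CDT,HY} that small Stokes waves are unstable at every depth. He uses validated Taylor expansions in shallow water and interval arithmetic on $62{,}600$ subintervals elsewhere, and he reports another computer-assisted proof \cite{Anon}. For constant vorticity, with an index that is a multiple of a square, see \cite{HHY}.

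Our purpose is to prove (1)--(3), and with them the conjecture, by an argument that can be checked in full on paper. Three observations make this possible. First, once the frequency is divided by the Floquet exponent, the Benjamin--Feir problem involves only two Fourier modes, and translation invariance expresses the nonlinear part of the diagonal of the resulting matrix through its off-diagonal entry. Thus the single formula \eqref{eqn:beta} yields both indices, and the corrections to the wave speed, the mean level and the mean current are never computed. Second, the addition formula for $\tanh$ turns the resonance condition into polynomial relations, under which \eqref{eqn:beta} factors. Third, the sign of the nontrivial factor follows from the fact that longer waves travel faster.

The framework is borrowed. Conformal flattening of the linearized problem is used in \cite{NS,BMV}, and He, Cao and Xiao \cite{HCX} use the scalar pencil \eqref{def:Q} and its Schur complements to study three-dimensional perturbations. The role of opposite signatures goes back to MacKay and Saffman \cite{MS}. That two modes at distance two are coupled through the top harmonics of the second order expansion is exploited in \cite{BCMV,JRSY}, and \cite{JRSY,BMR} connect such couplings to the origin by varying a transverse wave number. Dividing the frequency by the Floquet exponent is customary in modulation theory; see \cite{CN} for a recent use in water waves. What we have not found elsewhere is the use of Lemma~\ref{lem:translation} to read the Benjamin--Feir index off \eqref{eqn:beta}, the factorization in Lemma~\ref{lem:factor}, and the proofs of Corollaries~\ref{cor:BF} and~\ref{cor:all} without a computer.

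Sections~\ref{sec:ww} and~\ref{sec:Stokes} set up the equations and expand the wave. Section~\ref{sec:spec} reduces the spectral problem to a matrix. Statement (1) is proved in Section~\ref{sec:BF}, together with stability near the origin for $\kappa<\kappa_1$. Statements (2) and (3) are proved in Section~\ref{sec:high}, the latter for all $\kappa\le\kappa_1$. Appendix~\ref{app} verifies that our closed formula for $\ind_2$ is the function defined in \cite{HY}. Only definitions are taken from that paper.

\section{The water wave problem}\label{sec:ww}

Consider a two-dimensional irrotational flow over a flat bed, in a frame moving with the wave, with free surface $y=\eta(x,t)$. The velocity potential $\phi$ is harmonic, $\phi_y=0$ on the bed, and
\[
\eta_t+\phi_x\eta_x=\phi_y,\qquad \phi_t+\tfrac12|\nabla\phi|^2+\mu y=B\qquad\text{at }y=\eta.
\]
Here $\mu>0$ is the acceleration of gravity in the units chosen below, and $B$ is a constant.

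Let $x+iy=z(\xi+i\chi)$ be a time-independent conformal change of variables which takes $\chi=-h$ to the bed, and write
\[
z'=e^{\tau+i\theta},\qquad J=|z'|^2=e^{2\tau}.
\]
If the surface is $\chi=u(\xi,t)$, then $\phi$ is harmonic in $(\xi,\chi)$, $\phi_\chi=0$ at $\chi=-h$, and
\begin{equation}\label{eqn:ww}
Ju_t+\phi_\xi u_\xi=\phi_\chi,\qquad \phi_t+\frac{\phi_\xi^2+\phi_\chi^2}{2J}+\mu y=B\qquad\text{at }\chi=u.
\end{equation}

\section{Stokes waves of small amplitude}\label{sec:Stokes}

For a steady periodic wave we take $-(\xi+i\chi)$ to be the complex potential, so that $\phi=-\xi$ and $u=0$. We choose the units of length and time so that $\tau$ and $\theta$ have period $2\pi$ in $\xi$ and $\tau$ has mean zero. From now on $\tau,\theta,J$ denote values at $\chi=0$, and $D=-i\partial_\xi$. Differentiating the second equation of \eqref{eqn:ww}, and recalling that $\theta=0$ on the bed, we obtain Levi-Civita's equation
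\begin{equation}\label{eqn:LC}
\tau'=\mu e^{3\tau}\sin\theta,\qquad \theta=i\tanh(hD)\tau.
\end{equation}

Put $\tau=\eps(2\cos\xi+f)$, where $f$ is even, has no harmonics $0,\pm1$, and $\sum|n|e^{|n|}|f_n|<\infty$. After division by $\eps$, \eqref{eqn:LC} is an analytic equation with values in the odd functions normed by $\sum e^{|n|}|f_n|$. At $\eps=0$ it is solved by $f=0$, $\mu=\coth h$. Its derivative in $(f,\mu)$ there is invertible, because $\tanh(nh)<n\tanh h$ for $n\ge2$. The implicit function theorem gives solutions analytic in $(h,\eps)$, and $z$ continues analytically across $\chi=0$. By local uniqueness for bifurcation from a simple eigenvalue \cite{CR}, there are no other small nonzero even solutions with $\mu$ near $\coth h$. These are the Stokes waves.

Changing the sign of $\eps$ shifts $\xi$ by $\pi$. Hence $\mu$ is even in $\eps$, and so is the product of the physical wave number and mean depth, which equals $h$ at $\eps=0$. We fix this product to be $\kappa>0$, which determines $h$. Then
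\[
h=\kappa+O(\eps^2),\qquad \mu=\coth\kappa+O(\eps^2).
\]
Throughout, constants and the smallness of $\eps$ may depend on $\kappa$, and
\[
s=\tanh^2\kappa,\qquad b=3-s.
\]
At the order $\eps^2$ only the harmonics $\pm2$ are forced. The coefficient $\tau_2$ of $\eps^2e^{2i\xi}$ in $\tau$ satisfies $2\tau_2=2\tau_2/(1+s)+3$, so that
\[
\tau=2\eps\cos\xi+\frac{3(1+s)}{s}\eps^2\cos2\xi+O(\eps^3),\qquad
\theta=-2\sqrt s\,\eps\sin\xi-\frac{6}{\sqrt s}\,\eps^2\sin2\xi+O(\eps^3).
\]

The linearized problem will involve only the even functions $J$ and
\begin{equation}\label{def:alpha}
\alpha=\big(e^{3\tau}\cos\theta+\theta'/\mu\big)^{-1}.
\end{equation}
In $1/\alpha$ the coefficient of $\eps e^{i\xi}$ is $b$, and that of $\eps^2e^{2i\xi}$ is $3\tau_2+\frac92+\frac s2-6=(3+s)^2/(2s)$. Therefore
\begin{equation}\label{eqn:exp}
\begin{aligned}
J&=1+4\eps\cos\xi+\eps^2(J_0+2J_2\cos2\xi)+O(\eps^3),\\
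\alpha&=1-2b\eps\cos\xi+\eps^2(\alpha_0+2\alpha_2\cos2\xi)+O(\eps^3),
\end{aligned}
\end{equation}
where
\begin{equation}\label{eqn:coef}
J_2=5+\frac3s,\qquad \alpha_2=b^2-\frac{(3+s)^2}{2s}=-\frac{9-12s+13s^2-2s^3}{2s}.
\end{equation}
The constants $J_0$ and $\alpha_0$ will not be needed.

\begin{remark*}
In \cite{HY} the mean depth and the wave speed equal $1$, and the elevation is $\hat\eps\sinh\kappa\cos\kappa x+O(\hat\eps^2)$. In our units the depth and the speed are the analytic functions $\kappa+O(\eps^2)$ and $1+O(\eps^2)$, and the elevation is $2\eps\tanh\kappa\cos\xi+O(\eps^2)$. So the amplitude $\hat\eps$ and spectral parameter $\hat\lambda$ of \cite{HY} are related to ours by
\begin{equation}\label{eqn:units}
\eps=\tfrac12\kappa\cosh\kappa\;\hat\eps+O(\hat\eps^2),\qquad \hat\lambda=(\kappa+O(\eps^2))\lambda.
\end{equation}
\end{remark*}

\section{The spectral stability problem}\label{sec:spec}

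\subsection{The linearized problem}

We keep the coordinates of the Stokes wave and linearize \eqref{eqn:ww} about $\phi=-\xi$, $u=0$. By the Cauchy--Riemann equations,
\[
J\,\partial_\chi\Big(\frac1{2J}+\mu y\Big)=\theta_\xi+\mu Jx_\xi=\frac\mu\alpha\qquad\text{at }\chi=0.
\]
So the perturbation $\Phi$ of the potential is harmonic for $-h<\chi<0$, $\Phi_\chi=0$ at $\chi=-h$, and
\begin{equation}\label{eqn:lin}
Ju_t-u_\xi=\Phi_\chi,\qquad J\Phi_t-\Phi_\xi+\frac\mu\alpha u=0\qquad\text{at }\chi=0.
\end{equation}

\begin{definition}[Spectrum and instability]
The \emph{spectrum} is the set of $\lambda\in\mathbb C$ for which \eqref{eqn:lin} has a nonzero solution equal to $e^{\lambda t+ik\xi}$ times a time-independent function of period $2\pi$ in $\xi$, for some $k\in\R$. The wave is \emph{spectrally unstable} if the spectrum meets $\Re\lambda>0$.
\end{definition}

This is the usual Floquet description of the $L^2(\R)$ spectrum, and the one used in \cite[Section~4.2]{HY}. It does not depend on how the surface is flattened. Indeed, the perturbation of the elevation is $uJ/x_\xi$, and another flattening adds to $\Phi$ a periodic multiple of it. Neither $\lambda$ nor the multiplier $e^{2\pi ik}$ changes.

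Write $\lambda=i\sigma$ with $\sigma\in\mathbb C$, and solve the second equation of \eqref{eqn:lin} for $u$. The first equation then says that the periodic factor of $\Phi|_{\chi=0}$ lies in the kernel of
\begin{equation}\label{def:Q}
Q(\sigma,k,\eps)=(D+k-\sigma J)\,\alpha\,(D+k-\sigma J)-\mu(D+k)\tanh(h(D+k)).
\end{equation}
Thus $i\sigma$ is in the spectrum if and only if $Q(\sigma,k,\eps):H^2(\R/2\pi\Z)\to L^2(\R/2\pi\Z)$ has a kernel for some real $k$. Elements of the kernel are smooth, since $Q$ is elliptic. The operator is analytic in $(\sigma,k,\eps)$. Since $J$ and $\alpha$ are real and even, its matrix in the basis $e^{in\xi}$ is symmetric, and is real for real arguments. The reflection $\xi\mapsto-\xi$ conjugates $Q(\sigma,k,\eps)$ to $Q(-\sigma,-k,\eps)$.

\subsection{Zero amplitude}\label{sec:flat}

At $\eps=0$ the matrix of $Q$ is diagonal with entries $P(\sigma,k+n)$, where
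\[
P(\sigma,k)=(k-\sigma)^2-\Omega(k)^2,\qquad \Omega(k)=\sqrt{\frac{k\tanh(\kappa k)}{\tanh\kappa}}.
\]
On $[0,\infty)$ the function $\Omega$ increases from $0$ to $\infty$, and $\Omega(1)=1$. It is strictly concave, because for $T=\tanh x$ and $f=xT$,
\[
2ff''-f'^2=-\big(T-x(1-T^2)\big)^2-4x^2T^2(1-T^2)<0\qquad(x>0).
\]
In particular $\Omega(k)>k$ for $0<k<1$ and $\Omega(k)<k$ for $k>1$, and
\[
0<v_g:=\Omega'(1)<v_0:=\Omega'(0+),\qquad R_0:=-\Omega''(1)>0.
\]
Invertibility is an open condition, and $k$ matters only modulo $1$. Hence, by compactness, for small $\eps$ the spectrum near a point $i\sigma_*$ comes only from $k$ close, modulo $1$, to a real zero of $P(\sigma_*,\cdot)$.

\subsection{Reduction to a matrix}

Let $\sigma_*,k_*\in\R$, and let $I\subset\Z$ be a finite set such that $P(\sigma_*,k_*+n)\ne0$ for $n\notin I$. Split $Q$ into blocks according to the modes in $I$ and in its complement $I'$. Near $(\sigma_*,k_*,0)$ the block $Q_{I'I'}$ is invertible, and we define the Schur complement
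\begin{equation}\label{def:M}
M=Q_{II}-Q_{II'}Q_{I'I'}^{-1}Q_{I'I}.
\end{equation}
It is an analytic symmetric matrix, real for real arguments, and projection onto the modes in $I$ maps $\ker Q$ bijectively to $\ker M$.

\begin{lemma}\label{lem:M}
Suppose that $I=\{N-1,-1\}$ with $N\ge2$. Then $M_{nn}=P(\sigma,k+n)+O(\eps^2)$. The off-diagonal entry is $O(\eps^3)$ if $N\ge3$. If $N=2$, it is $\beta(\sigma,k)\eps^2+O(\eps^3)$, where, with $\omega=k-\sigma$,
\begin{equation}\label{eqn:beta}
\beta(\sigma,k)=(\omega^2-1)\alpha_2-2\sigma\omega(J_2-2b)+4\sigma^2
+\frac{\omega^2(b\omega+4\sigma)^2-(b\omega+2\sigma)^2}{\Omega(k)^2-\omega^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $D+k-\sigma J=D+\omega-\sigma(J-1)$. The $(n,n')$ entry of the first term of \eqref{def:Q} is the $(n-n')$th Fourier coefficient of
\[
(\omega+n)(\omega+n')\alpha-\sigma(2\omega+n+n')\,\alpha(J-1)+\sigma^2\alpha(J-1)^2.
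\]
The second term of \eqref{def:Q} is diagonal and has no part linear in $\eps$. By \eqref{eqn:exp}, the part of $Q$ of order $\eps$ joins only neighboring modes, and the part of order $\eps^2$ only modes at distance $0$ or $2$. This proves the first two assertions. For $N=2$ we read off
\begin{align*}
Q_{1,-1}&=\big((\omega^2-1)\alpha_2-2\sigma\omega(J_2-2b)+4\sigma^2\big)\eps^2+O(\eps^3),\\
Q_{0,\pm1}&=-\big(\omega(b\omega+4\sigma)\pm(b\omega+2\sigma)\big)\eps+O(\eps^2).
\end{align*}
The only common neighbor of $\pm1$ is $0$, so $M_{1,-1}=Q_{1,-1}-Q_{1,0}Q_{0,-1}/P(\sigma,k)+O(\eps^3)$.
\end{proof}

\section{The Benjamin--Feir instability}\label{sec:BF}

The real zeros of $P(0,\cdot)$ are $0$ and $\pm1$, so the spectrum near the origin comes from small $k$.

\subsection{The reduced matrix}

Put $\sigma=k(1-v)$, that is, $\omega=kv$. Let $\Pi$ be the projection onto constants, and for $k\ne0$ let
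\[
S=(1-\Pi)+k^{-1}\Pi,\qquad \widetilde Q(v,k,\eps)=S\,Q(k(1-v),k,\eps)\,S.
\]
We have $D+k-\sigma J=D+kW$ with $W=1-(1-v)J$. Moreover $DS=SD=D$, and $kS$ and $\tanh(hk)/k$ are analytic at $k=0$. Therefore $\widetilde Q$ extends analytically to $k=0$.

\begin{lemma}[Translation invariance]\label{lem:translation}
For every $v$, the kernel of $\widetilde Q(v,0,\eps)$ contains the even function $(1-\Pi)(e^{-\tau}\cos\theta)=-2\eps\cos\xi+O(\eps^2)$.
\end{lemma}

\begin{proof}
Let $\Phi+i\Psi=e^{-\tau-i\theta}$. This is the trace of $1/z'$, which is holomorphic and real on the bed, so $D\tanh(hD)\Phi=-\Psi'$. By \eqref{eqn:LC} and \eqref{def:alpha},
$\Phi'=-e^{-\tau}(\tau'\cos\theta+\theta'\sin\theta)=\mu\Psi/\alpha$. Hence
\[
\widetilde Q(v,0,\eps)(1-\Pi)\Phi=(D+\Pi W)\alpha D\Phi+\mu\Psi'=-i\mu\,\Pi(W\Psi).
\]
This vanishes because $W$ is even and $\Psi$ is odd.
\end{proof}

At $\eps=0$ the matrix of $\widetilde Q$ is diagonal, with entries
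\begin{equation}\label{eqn:diag}
(n+kv)^2-\Omega(n+k)^2\quad(n\ne0),\qquad v^2-\Omega(k)^2/k^2\quad(n=0).
\end{equation}
At $(v,k)=(v_g,0)$ only those with $n=\pm1$ vanish, since $v_g<v_0$. So the Schur complement $M$ of $\widetilde Q$ for $I=\{1,-1\}$ is analytic near $(v_g,0,0)$. The factors $S$ cancel in \eqref{def:M}, and the computation of Lemma~\ref{lem:M} applies unchanged. Letting $k\to0$ in \eqref{eqn:beta}, we find that $C:=M_{1,-1}$ satisfies
\begin{equation}\label{def:beta0}
C=\eps^2\big(\beta_0+O(|v-v_g|+|k|+|\eps|)\big),\qquad
\beta_0=-\alpha_2-\frac{(2+(1-s)v_g)^2}{v_0^2-v_g^2}.
\end{equation}

By reflection, changing the sign of $k$ exchanges the diagonal entries of $M$ and preserves $C$. By Lemma~\ref{lem:translation}, $M$ annihilates $(1,1)$ at $k=0$. Consequently
\[
M=\begin{pmatrix}-C+kV+k^2R&C\\ C&-C-kV+k^2R\end{pmatrix},
\]
where $V$ and $R$ are analytic, even in $k$, and real for real arguments. Comparison with \eqref{eqn:diag} gives
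\[
V=2(v-v_g)+O(k^2+\eps^2),\qquad R(v_g,0,0)=R_0.
\]
For $k\neq0$ the equation $\det M=0$ therefore reads
\begin{equation}\label{eqn:BF}
V^2=R\,(k^2R-2C).
\end{equation}

\subsection{The modulational instability index}

Let $c=\cosh2\kappa$ and $\nu=2\kappa/\sinh2\kappa$. In this notation the index of \cite[Theorem~5.3]{HY} is
\begin{equation}\label{def:ind1}
\ind_1(\kappa)=(c^2-1)\big(9-8c-10c^2+(4c^3+2c+12)\nu-(2c^2+7)\nu^2\big).
\end{equation}
We have $s=(c-1)/(c+1)$, $v_g=(1+\nu)/2$ and $v_0^2=\nu(c+1)/2$. Substituting in \eqref{eqn:coef} and \eqref{def:beta0},
\[
2(c+1)^2(c-1)(v_0^2-v_g^2)\beta_0=(2c^3+2c^2+5c+9)(2\nu c-1-\nu^2)-2(c-1)(2c+3+\nu)^2.
\]
Collecting powers of $\nu$ shows that the right side is $c+1$ times the last factor of \eqref{def:ind1}. Thus
\[
\ind_1(\kappa)=2\sinh^4(2\kappa)\,(v_0^2-v_g^2)\,\beta_0,
\]
and $\ind_1$ has the sign of $\beta_0$.

\begin{theorem}[The spectrum near the origin]\label{thm:BF}
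If $\ind_1(\kappa)>0$, then the wave is spectrally unstable near the origin for all small $\eps\ne0$. More precisely, for each fixed $\gamma$ with $0<\gamma^2<2\beta_0/R_0$, the spectrum contains points
\[
\lambda=i(1-v_g)\gamma\eps\pm\tfrac12\gamma\sqrt{R_0(2\beta_0-R_0\gamma^2)}\;\eps^2+O(\eps^3).
\]
If $\ind_1(\kappa)<0$, then the spectrum in a fixed neighborhood of the origin is purely imaginary for all small $\eps$.
\end{theorem}

\begin{proof}
Let $\beta_0>0$. Put $k=\gamma\eps$ and $v=v_g+\eps w$ in \eqref{eqn:BF} and divide by $\eps^2$. We obtain the analytic equation
\[
4w^2=R_0(R_0\gamma^2-2\beta_0)+O(\eps).
\]
At $\eps=0$ it has two simple imaginary roots. They persist by the implicit function theorem, and $\lambda=ik(1-v)$ is as stated.

Let $\beta_0<0$. Let $\Delta(\sigma,k,\eps)$ be the determinant of the Schur complement of $Q$ for $I=\{-1,0,1\}$ near $(0,0,0)$. Since $\Delta(\sigma,0,0)=\sigma^4(\sigma^2-4)$, it has exactly four zeros $\sigma$ in a small fixed disk when $k$ and $\eps$ are small. By continuity of the zeros it suffices to find four real ones when $k\ne0$.

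For real $v$ near $v_g$ the right side of \eqref{eqn:BF} is positive and small. So $V^2-R(k^2R-2C)$ is negative at the real zero of $V$ and positive at both ends of a small fixed interval about $v_g$. This gives two real zeros.

Next, $k^{-2}\Delta(k(1-v),k,\eps)$ is the determinant of the Schur complement of $\widetilde Q$ for the same three modes. It is analytic for bounded $v$ and small $k,\eps$, it is even in $k$, and it vanishes at $k=0$ by Lemma~\ref{lem:translation}. Hence $k^{-4}\Delta(k(1-v),k,\eps)$ is analytic. By \eqref{eqn:diag} it equals $-4(v-v_g)^2(v^2-v_0^2)$ at $k=\eps=0$. It therefore changes sign near $v=\pm v_0$, which gives the other two zeros.
\end{proof}

\begin{corollary}[The Benjamin--Feir threshold]\label{cor:BF}
The function $\ind_1$ has a unique positive zero $\kappa_1$. It is negative on $(0,\kappa_1)$ and positive on $(\kappa_1,\infty)$. Moreover $\tanh^2\kappa_1<7/9$.
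\end{corollary}

\begin{proof}
With $x=2\kappa$, \eqref{def:ind1} becomes
\begin{align*}
\ind_1={}&-\tfrac{13}4-8x^2+2\cosh x+12x\sinh x+(\tfrac92-x^2)\cosh2x+2x\sinh2x\\
&-2\cosh3x-\tfrac54\cosh4x+\tfrac12x\sinh4x.
\end{align*}
The Taylor coefficients of orders $0$ and $2$ vanish. For even $j\ge4$ the coefficient of $x^j/j!$ is
\[
2+12j+2^{j-2}(18+5j-j^2)-2\cdot3^j+\tfrac18(j-10)4^j.
\]
For $j=4,6,8,10$ this equals $-216$, $-3240$, $-29792$, $-126168$. For $j\ge12$ it exceeds $4^{j-1}\big(1-j^22^{-j}-8(3/4)^j\big)>0$. So every term in the series of $x^{-11}\ind_1$ is increasing, and the sum increases strictly from $-\infty$ to $\infty$.

When $s=7/9$ we have $c=8$ and $1>\nu=\log(8+\sqrt{63})/\sqrt{63}>2.76/8=0.345$. The last factor of \eqref{def:ind1} is then $-695+2076\nu-135\nu^2>5$.
\end{proof}

\begin{remark*}
Since the sign changes only once, two evaluations of \eqref{def:ind1} enclose $\kappa_1$ to any desired accuracy. Its value $1.3627827\dots$, recorded in \cite{HY}, plays no role here. The expression \eqref{def:beta0} is, up to a positive factor, the classical cubic coefficient of the modulation equation; see \cite{DS}.
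\end{remark*}

\section{The spectrum away from the origin}\label{sec:high}

Let $N\ge2$ be an integer. Since $\Omega(N)<N$, there is a unique $q>0$ with $\Omega(q)+\Omega(q+N)=N$. Put
\[
p=q+N,\qquad m=q+1,\qquad \sigma_N=q+\Omega(q)=p-\Omega(p).
\]
We call $i\sigma_N$ the \emph{resonance of order $N$}. In \cite{HY} the numbers $\kappa p$ and $\kappa q$ are denoted $k_2$ and $k_4$.

\begin{lemma}\label{lem:zeros}
The only real zeros of $P(\sigma_N,\cdot)$ are $p$ and $q$.
\end{lemma}

\begin{proof}
A zero $k\ge0$ satisfies $\sigma_N=k\pm\Omega(k)$. The function $k+\Omega(k)$ is increasing. The function $k-\Omega(k)$ is strictly convex and vanishes at $0$ and $1$, so it is positive only on $(1,\infty)$, where it increases. Thus $k=q$ or $k=p$. A zero $-l<0$ would satisfy $\sigma_N=\Omega(l)-l$, so that $l<1$. By concavity $\Omega(l)+\Omega(2-l)\le2$, and then $\sigma_N\le(2-l)-\Omega(2-l)<p-\Omega(p)$, a contradiction.
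\end{proof}

\subsection{The reduced matrix}

By Lemma~\ref{lem:zeros} and Section~\ref{sec:flat}, the spectrum near $i\sigma_N$ is given by $\det M=0$, where $I=\{N-1,-1\}$ and $k$ is real and close to $m$. At $(\sigma_N,m,0)$ the diagonal entries of $M$ vanish. Their derivatives in $\sigma$ are $-2\Omega(p)$ and $2\Omega(q)$, which have opposite signs. By the implicit function theorem and Lemma~\ref{lem:M}, these entries are nonvanishing analytic multiples of $\sigma-\sigma_-$ and $\sigma-\sigma_+$, where
\begin{equation}\label{eqn:sigmapm}
\begin{aligned}
\sigma_-(k,\eps)&=k+N-1-\Omega(k+N-1)+O(\eps^2),\\
\sigma_+(k,\eps)&=k-1+\Omega(k-1)+O(\eps^2)
\end{aligned}
\end{equation}
are real and analytic. After division by the two multipliers, $\det M=0$ becomes
\begin{equation}\label{eqn:high}
(\sigma-\sigma_+)(\sigma-\sigma_-)+\eps^4g(\sigma,k,\eps)^2=0,
\end{equation}
where $g$ is analytic, and real for real arguments. By Lemma~\ref{lem:M}, $g_N:=g(\sigma_N,m,0)$ is given by
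\begin{equation}\label{def:g}
g_2=\frac{\beta(\sigma_2,m)}{2\sqrt{\Omega(p)\Omega(q)}},\qquad g_N=0\quad\text{for }N\ge3.
\end{equation}

\subsection{The instability index}

Let $N=2$ and $\omega=m-\sigma_2$. Then $\Omega(m\pm1)=1\pm\omega$, so that $0<\omega<1$ and $0<q<1$. Define
\[
X=\frac{\tanh(\kappa m)}{\tanh\kappa},\qquad d=1-\frac\omega X,\qquad \rho=2s-d,
\]
and
\begin{equation}\label{def:F}
F(d)=16d^3-(32s+40)d^2+(s+3)\big((9s+7)d-4s\big).
\end{equation}

\begin{lemma}[Factorization at the resonance]\label{lem:factor}
We have
\begin{equation}\label{eqn:rel}
\sigma_2=\rho\,\omega,\qquad s(1-\omega^2)=\rho d,\qquad 0<d<\tfrac12,
\end{equation}
and $\beta(\sigma_2,m)=-\rho^2F(d)/(2s^2)$.
\end{lemma}

\begin{proof}
By the addition formula for $\tanh$, the equations $\Omega(m\pm1)^2=(1\pm\omega)^2$ read
\[
(m\pm1)(X\pm1)=(1\pm\omega)^2(1\pm sX).
\]
Their sum and difference give
\[
mX=\omega^2+2s\omega X,\qquad m+X=2\omega+(1+\omega^2)sX.
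\]
Insert $X=\omega/(1-d)$. The first equation becomes $m=(1+\rho)\omega$, that is, $\sigma_2=\rho\omega$. The second then becomes $s\omega^2=s-2sd+d^2=s-\rho d$. We have $d>0$ because $\omega<1<X$. Also $sX^2=\tanh^2(\kappa m)<1$, so that $0<(1-d)^2-s\omega^2=(1-s)(1-2d)$. This proves \eqref{eqn:rel}.

Since $\Omega(m)^2=mX$, the denominator in \eqref{eqn:beta} is $2s\omega^2/(1-d)$. The numerator is
\[
\omega^2\big(\omega^2(b+4\rho)^2-(b+2\rho)^2\big)=\frac{\rho\,\omega^2}{s}\big(4s(b+3\rho)-d(b+4\rho)^2\big).
\]
Using \eqref{eqn:coef} and \eqref{eqn:rel} in the other terms, we obtain
\begin{align*}
\frac{2s^2}{\rho}\beta={}&d(9-12s+13s^2-2s^3)+4(s-2sd+d^2)(2s^2+s-3-2sd)\\
&+(1-d)\big(4s(3+5s-3d)-d(3+7s-4d)^2\big)\\
={}&16d^4-(64s+40)d^3+(73s^2+114s+21)d^2-18s(s+1)(s+3)d+8s^2(s+3)\\
={}&(d-2s)F(d).\qedhere
\end{align*}
\end{proof}

Since $\Omega(p)\Omega(q)=1-\omega^2=\rho d/s$, it follows that $g_2^2=\rho^3F(d)^2/(16s^3d)$. In view of \eqref{eqn:units} we set
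\begin{equation}\label{def:ind2}
\ind_2(\kappa)=\kappa^2\big(\tfrac12\kappa\cosh\kappa\big)^4g_2^2
=\frac{\kappa^6\cosh^4\kappa}{256}\,\frac{(2s-d)^3}{s^3d}\,F(d)^2.
\end{equation}
The factor in front of $F(d)^2$ is positive, by \eqref{eqn:rel}. Appendix~\ref{app} shows that \eqref{def:ind2} equals the index of \cite[Theorem~6.5]{HY}.

\begin{theorem}[The spectrum near a resonance]\label{thm:high}
Let $N\ge2$. In a sufficiently small fixed neighborhood of $i\sigma_N$, the supremum of $\Re\lambda$ over the spectrum is
\[
|g_N|\,\eps^2+O(\eps^3)\qquad\text{as }\eps\to0.
\]
In particular, if $\ind_2(\kappa)>0$, then the wave is spectrally unstable near $i\sigma_2$ for all small $\eps\ne0$. If $N=2$ and $\ind_2(\kappa)=0$, or if $N\ge3$, then $\Re\lambda=O(\eps^3)$ throughout the spectrum near $i\sigma_N$.
\end{theorem}

\begin{proof}
Let $\sigma$ be a nonreal root of \eqref{eqn:high} with $k$ real. Since $\sigma_\pm$ are real,
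\[
|\Im\sigma|^2\le|\sigma-\sigma_+|\,|\sigma-\sigma_-|=\eps^4|g|^2.
\]
Since $\Im(g^2)=O(\Im\sigma)$, the imaginary part of \eqref{eqn:high} gives $\Re\sigma=\frac12(\sigma_++\sigma_-)+O(\eps^4)$. Thus $\sigma-\frac12(\sigma_++\sigma_-)=O(\eps^2)$, and \eqref{eqn:high} gives $\sigma_+-\sigma_-=O(\eps^2)$. By \eqref{eqn:sigmapm}, and because $\Omega'>0$, we get $k-m=O(\eps^2)$ and then $\sigma-\sigma_N=O(\eps^2)$. Hence $g=g_N+O(\eps)$, and $|\Re\lambda|=|\Im\sigma|\le|g_N|\eps^2+O(\eps^3)$.

Conversely, put $k=m+\gamma\eps^2$ and $\sigma=\sigma_N+w\eps^2$ in \eqref{eqn:high} and divide by $\eps^4$. We obtain the analytic equation
\begin{equation}\label{eqn:bubble}
(w-\ell_+(\gamma))(w-\ell_-(\gamma))+g_N^2=O(\eps),
\end{equation}
where $\ell_\pm$ are real affine functions with the distinct slopes $1+\Omega'(q)$ and $1-\Omega'(p)$. Choose $\gamma$ so that $\ell_+(\gamma)=\ell_-(\gamma)$. If $g_N\ne0$, the roots $w=\ell_+(\gamma)\pm ig_N$ at $\eps=0$ are simple, and they persist with an error $O(\eps)$. This gives the lower bound.
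\end{proof}

\begin{remark*}
As $\gamma$ varies, the nonreal roots of \eqref{eqn:bubble} at $\eps=0$ trace an ellipse. This is the bubble of unstable spectrum seen in \cite{DO}.
\end{remark*}

\begin{corollary}[Instability at every depth]\label{cor:all}
If $\tanh^2\kappa\le7/9$, and in particular if $\kappa\le\kappa_1$, then $\ind_2(\kappa)>0$. Hence, for every $\kappa<\kappa_1$, Stokes waves of sufficiently small nonzero amplitude are spectrally unstable although their spectrum near the origin is purely imaginary. For every $\kappa>0$, Stokes waves of sufficiently small nonzero amplitude are spectrally unstable.
\end{corollary}

\begin{proof}
Let $s\le7/9$. We first bound $d$ from below. Write $d=s(1+r)/2$. Since $0<q<1$, we have $q<\Omega(q)=1-\omega$, and so $\sigma_2<2(1-\omega)$. By \eqref{eqn:rel},
\begin{equation}\label{eqn:r}
1+r=\frac{2\omega(1-\omega^2)}{\sigma_2}>\omega+\omega^2,\qquad
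\omega^2=1-\tfrac14s(3+2r-r^2).
\end{equation}
Suppose that $r\le(1-s)/7$. Since $s\le7/9$ and $1-s\ge2/9$,
\[
\omega^2\ge1-\tfrac34s-\tfrac1{18}(1-s)=\tfrac14+\tfrac{25}{36}(1-s)>0.4.
\]
So $\omega>0.63$, and \eqref{eqn:r} gives $r>\frac{25}{36}(1-s)-0.12>\frac17(1-s)$, a contradiction. Therefore
\[
d_0:=\tfrac1{14}s(8-s)<d<\tfrac12.
\]
The cubic \eqref{def:F} is concave on $[0,\frac12]$, where $F''(d)=96d-64s-80<0$. At the two ends of our interval,
\[
F(d_0)=\tfrac1{686}s^2(1-s)(595-423s+20s^2+4s^3)>0,\qquad F(\tfrac12)=\tfrac12(1-s)(5-s)>0.
\]
Hence $F(d)>0$, and $\ind_2(\kappa)>0$ by \eqref{def:ind2}. The remaining assertions follow from Theorems~\ref{thm:BF} and~\ref{thm:high} and Corollary~\ref{cor:BF}.
\end{proof}

\begin{remark*}
The following comparisons are not part of the proofs. At $\kappa=1.3$ one finds $q\approx0.30720$, $s\approx0.74257$ and $d\approx0.41752$. Then \eqref{def:ind2} gives $\ind_2\approx0.1998$, in agreement with the enclosure $[0.1994,0.2001]$ of \cite{HY}. At the exceptional depth $\kappa\approx1.8494$ of \cite{CDT,HY} one finds $s\approx0.9057$ and $d\approx0.4547$, which is a root of $F$ to this accuracy. We do not prove that $\ind_2$ has only one zero. In the deep water limit $s=1$, $d=\frac12$ and $F(d)=0$, which reflects the cancellation found by Dyachenko and Zakharov \cite{DZ}.
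\end{remark*}

\appendix

\section{The index in terms of the monodromy matrix}\label{app}

Nothing above depends on this appendix. It shows that the hypothesis $\ind_2(\kappa)>0$ has the same meaning here as in \cite{HY}.

We recall the definition given there. For $\hat\lambda=i\kappa\sigma_2+\delta$, the linearized problem is written as an evolution in $x$ and restricted to its center manifold, which contains the bounded solutions. The result is a $2\pi/\kappa$ periodic system $\mathbf a_x=\mathbf A(x;\delta,\hat\eps)\mathbf a$ in $\mathbb C^2$, analytic in $(\delta,\hat\eps)$, with $\mathbf A(x;0,0)=\operatorname{diag}(i\kappa p,i\kappa q)$. If $\mathbf X=\sum\mathbf a^{(j,l)}\delta^j\hat\eps^{\,l}$ is its monodromy matrix, the index is defined to be
\[
\mathcal I=\frac{a^{(0,2)}_{12}a^{(0,2)}_{21}}{a^{(1,0)}_{11}a^{(1,0)}_{22}}.
\]

\begin{lemma}
The number $\mathcal I$ equals \eqref{def:ind2}.
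\end{lemma}

\begin{proof}
The first order terms of $\mathbf A$ are projections of the first order terms of the linearized equations. So the coefficient of $\delta$ is constant in $x$, and that of $\hat\eps$ contains only $e^{\pm i\kappa x}$. Since $p-q=2$, variation of constants over one period shows that $\mathbf a^{(0,0)}=e^{2\pi iq}\mathbf I$, that $\mathbf a^{(1,0)}$ is diagonal, and that $\mathbf a^{(0,1)}=0$. For $\delta=w\hat\eps^2$ and $k=m+\gamma\hat\eps^2$ it follows that
\[
\frac{\det(\mathbf X-e^{2\pi ik}\mathbf I)}{a^{(1,0)}_{11}a^{(1,0)}_{22}\,\hat\eps^4}
=(w-L_1(\gamma))(w-L_2(\gamma))-\mathcal I+O(\hat\eps),
\]
with $L_1,L_2$ affine. In the same variables, by \eqref{eqn:units}, equation \eqref{eqn:bubble} becomes
\[
(w-L_+(\gamma))(w-L_-(\gamma))-\ind_2(\kappa)=O(\hat\eps),
\]
with $L_\pm$ affine and $L_+-L_-$ not constant. For real $\gamma$, each root of this equation gives a solution with multiplier $e^{2\pi ik}$, and so is a zero of the determinant. For all but at most two $\gamma$ its roots at $\hat\eps=0$ are distinct. Letting $\hat\eps\to0$, we conclude that the two monic quadratics in $w$ coincide. So do their discriminants:
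\[
(L_1-L_2)^2+4\mathcal I=(L_+-L_-)^2+4\ind_2(\kappa).
\]
This is an identity between polynomials of degree two in $\gamma$. Both squares vanish at the unique critical point, whence $\mathcal I=\ind_2(\kappa)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anon} Anonymous, \emph{Small Stokes waves are spectrally unstable at every finite depth: a computer-assisted proof for the order-two isola coefficient}, Evidence Press, Zenodo, doi:10.5281/zenodo.25593144, 2026 (as cited in \cite{Yang}).

\bibitem{Benjamin} T.~B. Benjamin, \emph{Instability of periodic wavetrains in nonlinear dispersive systems}, Proc. R. Soc. Lond. A \textbf{299} (1967), 59--76.

\bibitem{BCMV} M.~Berti, L.~Corsi, A.~Maspero, and P.~Ventura, \emph{Infinitely many isolas of modulational instability for Stokes waves}, arXiv:2405.05854.

\bibitem{BMR} M.~Berti, A.~Maspero, and A.~M. Radakovic, \emph{McLean resonances and $3d$ spectral instability of Stokes waves}, arXiv:2607.01939.

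\bibitem{BMV} M.~Berti, A.~Maspero, and P.~Ventura, \emph{Benjamin--Feir instability of Stokes waves in finite depth}, Arch. Ration. Mech. Anal. \textbf{247} (2023), Paper No.~91.

\bibitem{BM} T.~J. Bridges and A.~Mielke, \emph{A proof of the Benjamin--Feir instability}, Arch. Ration. Mech. Anal. \textbf{133} (1995), 145--198.

\bibitem{CN} B.~Chen and H.~Q. Nguyen, \emph{Suppression of the Benjamin--Feir instability by constant vorticity}, arXiv:2610.39000.

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem{CDT} R.~P. Creedon, B.~Deconinck, and O.~Trichtchenko, \emph{High-frequency instabilities of Stokes waves}, J. Fluid Mech. \textbf{937} (2022), A24.

\bibitem{DS} A.~Davey and K.~Stewartson, \emph{On three-dimensional packets of surface waves}, Proc. R. Soc. Lond. A \textbf{338} (1974), 101--110.

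\bibitem{DO} B.~Deconinck and K.~Oliveras, \emph{The instability of periodic surface gravity waves}, J. Fluid Mech. \textbf{675} (2011), 141--167.

\bibitem{DZ} A.~I. Dyachenko and V.~E. Zakharov, \emph{Is free-surface hydrodynamics an integrable system?}, Phys. Lett. A \textbf{190} (1994), 144--148.

\bibitem{HCX} B.~He, J.~Cao, and H.~Xiao, \emph{The full spectrum of small-amplitude Stokes waves under three-dimensional perturbations}, arXiv:2612.46577.

\bibitem{HHY} T.-Y. Hsiao, V.~M. Hur, and Z.~Yang, \emph{Unstable Stokes waves in constant vorticity flows of finite depth}, arXiv:2611.04509.

\bibitem{HY} V.~M. Hur and Z.~Yang, \emph{Unstable Stokes waves}, Arch. Ration. Mech. Anal. \textbf{247} (2023), Paper No.~62; arXiv:2010.10766.

\bibitem{JRSY} Z.~Jiao, L.~M. Rodrigues, C.~Sun, and Z.~Yang, \emph{Small-amplitude finite-depth Stokes waves are transversally unstable}, Comm. Math. Phys. \textbf{406} (2025), Paper No.~255.

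\bibitem{LC} T.~Levi-Civita, \emph{D\'etermination rigoureuse des ondes permanentes d'ampleur finie}, Math. Ann. \textbf{93} (1925), 264--314.

\bibitem{MS} R.~S. MacKay and P.~G. Saffman, \emph{Stability of water waves}, Proc. R. Soc. Lond. A \textbf{406} (1986), 115--125.

\bibitem{McLean} J.~W. McLean, \emph{Instabilities of finite-amplitude gravity waves on water of finite depth}, J. Fluid Mech. \textbf{114} (1982), 331--341.

\bibitem{NS} H.~Q. Nguyen and W.~A. Strauss, \emph{Proof of modulational instability of Stokes waves in deep water}, Comm. Pure Appl. Math. \textbf{76} (2023), 1035--1084.

\bibitem{Stokes} G.~G. Stokes, \emph{On the theory of oscillatory waves}, Trans. Camb. Philos. Soc. \textbf{8} (1847), 441--455.

\bibitem{Struik} D.~J. Struik, \emph{D\'etermination rigoureuse des ondes irrotationelles p\'eriodiques dans un canal \`a profondeur finie}, Math. Ann. \textbf{95} (1926), 595--634.

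\bibitem{Whitham} G.~B. Whitham, \emph{Non-linear dispersion of water waves}, J. Fluid Mech. \textbf{27} (1967), 399--412.

\bibitem{Yang} Z.~Yang, \emph{Small-amplitude finite-depth Stokes waves are longitudinally unstable}, arXiv:2612.46173.

\end{thebibliography}

\end{document}
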